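\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Scalar conservation laws by convex separation]{Scalar conservation laws on
time-dependent Riemannian manifolds: well-posedness by convex separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the well-posedness theorem of Lengeler and M\"uller for scalar
conservation laws on a closed manifold with a time-dependent metric. Every bounded initial datum
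has an entropy solution, which is unique among measure-valued entropy solutions and satisfies an
explicit $L^\infty$ bound, the comparison principle and the $L^1$ contraction property. The flux
may depend on time and need not be divergence-free. No approximate evolution problem is solved: a
sum of entropy inequalities is satisfied by the pointwise minimizer of a convex function, and
existence follows by separating convex sets in $\R^n$. The proof of uniqueness uses no Riemannian
geometry, and a metric of class $C^1$ is sufficient.
\end{abstract}

\keywords{Conservation laws; Riemannian manifolds; Entropy solutions; Measure-valued solutions;
Convex separation}
\subjclass[2020]{35L65; 58J45}

\maketitle

\section{Introduction}

Conservation laws on curved spaces arise when the transported quantity is confined to a surface,
as in models of the atmosphere or of substances carried by a fluid interface. If the surface moves,
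pulling the problem back to a fixed manifold produces a metric that changes in time. The scalar
equation is the simplest one in which this effect interacts with the formation of shocks.

Let $M$ be a closed manifold, $I=(0,T)$ a bounded interval, $g=g(t)$ a family of Riemannian metrics
on $M$, and $f=f(x,t,u)$ a family of vector fields. Write $dV$ for the volume measure and define
$\lambda$ by $\pa_t dV=\lambda\,dV$. We study the Cauchy problem
\begin{equation}\label{eq:cl}
\begin{aligned}
\pa_t u+\lambda\,u+\dv f(u)&=0 &&\text{in } M\times I,\\
u(0)&=u_0 &&\text{in } M.
\end{aligned}
\end{equation}
Lengeler and M\"uller \cite[Theorem 4.4 and Remark 4.5]{LM} proved that it is well posed for
$u_0\in L^\infty(M)$. Theorem~\ref{thm:main} below is their theorem, with the same notion of solution,
the same uniqueness class and the same $L^\infty$ bound, and with the hypothesis $g\in C^{1,1}$
relaxed to $g\in C^1$. The total variation estimates of \cite{LM} are a separate result, which we
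do not revisit.

The proof rests on two observations. First, if we add the entropy inequalities for convex entropies
$\eta_i$ and test functions $\varphi_i\ge0$, the equation gets multiplied by the $u$-derivative of
the convex function $\sum_i\varphi_i(x,t)\,\eta_i(u)$. Hence the sum is satisfied by the
pointwise minimizer of this function. Since the inequalities are affine in the Young measure, convex
separation and compactness give one Young measure that satisfies all of them. The $L^\infty$ bound
enters as a constraint in the minimization. Second, when the variables are doubled it is enough to
prove the comparison principle. For this the error terms only have to be bounded, and their limits
need not be computed. We may therefore use an unnormalized kernel taken from any embedding of $M$
in Euclidean space. The sharp $L^1$ contraction follows afterwards from conservation of mass.
The resulting proof needs no parabolic theory, no smoothing or truncation of the data, no
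geodesics or parallel transport, and no lemma on initial traces.

The Euclidean theory is due to Kruzhkov \cite{Kru}, and its measure-valued version to DiPerna
\cite{DiP}. On manifolds with a time-independent structure, well-posedness was studied by Panov
\cite{Pan97,Pan11} and by Ben-Artzi and LeFloch \cite{BL}. LeFloch and Okutmustur \cite{LO} pointed
out that only the volume form is relevant. Dziuk, Kr\"oner and M\"uller \cite{DKM} treated moving
hypersurfaces by vanishing viscosity and a doubling of variables in charts, and Chen and Zhang
\cite{CZ} recently extended that approach to stochastic forcing. Kinetic formulations give another
route, see Dalibard \cite{Dal} for space-dependent fluxes and Galimberti and Karlsen \cite{GK} for
manifolds. The existence proofs known to us pass to the limit in an auxiliary problem, such as a
viscous, kinetic or discrete approximation.

Several of our ingredients are borrowed. The separation step is the classical argument for systems
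of convex inequalities, cf.\ Fan \cite{Fan}. The affine structure of the measure-valued formulation
has been used for computation in \cite{MWHL}. Closest in spirit to our existence proof are two
papers of Brenier. In \cite{Bre09} solutions are described as level sets of functions that are
monotone in the state variable, and are obtained from the transport-collapse scheme. In
\cite{Bre17} the Cauchy problem is studied through a dual problem for the test functions. Eiter and
Lasarzik \cite{EL} use a minimax theorem within a time discretization to construct
energy-variational solutions. We have not found the minimizer argument of Lemma~\ref{lem:min} in the
literature. The uniqueness proof is a version of Kruzhkov's doubling of variables, applied to Young
measures as in \cite{EGH,LM}. Absorbing the error terms by a Gronwall argument is a known device, see
for instance Ben Belgacem and Jabin \cite{BJ}, and so is the extension of a solution to negative
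times. The passage from comparison to contraction is due to Crandall and Tartar \cite{CT}.

Section~\ref{sec:not} contains the hypotheses and the notion of solution. Measure-valued solutions
are constructed in Section~\ref{sec:mv}, and Section~\ref{sec:wp} gives the comparison principle and
the main theorem.

\section{Notation and preliminary results}\label{sec:not}

Let $M$ be smooth, closed and of dimension $d$. We write $\dv^x$ for the divergence at a fixed value
of $u$, and $[r]^+:=\max(r,0)$. Our standing hypotheses are
\begin{equation}\label{eq:hyp}
g\in C^1,\qquad f,\ \pa_uf\in C^1,\qquad \inf_{M\times I\times\R}\pa_u\dv^x f>-\infty,
\end{equation}
where regularity is understood up to the endpoints of $I$. We abbreviate
\[
a:=\pa_uf,\qquad b:=\lambda\,u+\dv^xf.
\]
Then $b$ and $\pa_ub=\lambda+\dv^xa$ are continuous on $M\times\bar I\times\R$.

By a \emph{Young measure} we mean a weak-$^*$ measurable family $\nu=(\nu_{x,t})$ of probability
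measures on $\R$, supported in a common bounded interval. We write $\langle\nu,h\rangle$ for the
integral of $h$ with respect to $\nu_{x,t}$. For a convex function $\eta:\R\to\R$, with entropy flux
$q(x,t,u):=\int_0^u\eta'(r)\,a(x,t,r)\,dr$, and a Lipschitz function $\varphi$ on $M\times\bar I$ we
put
\begin{equation}\label{eq:E}
\begin{aligned}
E(\nu;\eta,\varphi):={}&\int_I\int_M\big\langle\nu,\ \pa_t\varphi\,\eta+d\varphi(q)
+\varphi\,(\lambda\,\eta+\dv^xq-\eta'\,b)\big\rangle\,dV\,dt\\
&+\int_M\varphi(0)\,\eta(u_0)\,dV_{g(0)}.
\end{aligned}
\end{equation}
Adding to $q$ a $C^1$ vector field $X$ independent of $u$ changes the integrand by
$\dv(\varphi X)$. So the lower limit of integration in $q$ is immaterial. A \emph{test function} is a
nonnegative $\varphi\in C^{0,1}_c(M\times[0,T))$. The following is \cite[Definition 4.1]{LM}.

\begin{definition}\label{def:sol}
A Young measure $\nu$ is a measure-valued entropy solution of \eqref{eq:cl} if
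$E(\nu;\eta,\varphi)\ge0$ for all convex $\eta$ and all test functions $\varphi$. A function
$u\in L^\infty(M\times I)$ is an entropy solution if $\delta_u$ has this property.
\end{definition}

At a kink of $\eta$, the value of $\eta'$ may be any subgradient. This causes no ambiguity, because
the inequalities for $\eta\in C^1$ imply all the others. Indeed, on a compact interval interpolate
the monotone function $\eta'$ linearly, along increasing finite sets of nodes whose union is dense
and contains the jump points. The interpolants are continuous and nondecreasing, and they converge
to $\eta'$ boundedly at every point. Dominated convergence then applies to \eqref{eq:E}.

For a Lipschitz function $w$ on $M\times\bar I$, let
\[
Pw:=\pa_tw+dw(a(w))+b(w)
\]
denote the left-hand side of the conservation law. It is defined almost everywhere.

\begin{lemma}\label{lem:chain}
If $w,\varphi$ are Lipschitz and $\eta\in C^1$ is convex, then
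\[
\begin{aligned}
E(\delta_w;\eta,\varphi)={}&-\int_I\int_M\varphi\,\eta'(w)\,Pw\,dV\,dt
+\int_M\varphi(T)\,\eta(w(T))\,dV_{g(T)}\\
&+\int_M\varphi(0)\,\big(\eta(u_0)-\eta(w(0))\big)\,dV_{g(0)}.
\end{aligned}
\]
\end{lemma}

\begin{proof}
By the chain rule, the first integrand in \eqref{eq:E} equals
\[
(\pa_t+\lambda)\big(\varphi\,\eta(w)\big)+\dv\big(\varphi\,q(w)\big)-\varphi\,\eta'(w)\,Pw
\]
almost everywhere. Integrate, using $\pa_tdV=\lambda\,dV$ and the divergence theorem.
\end{proof}

Next we introduce the kernel for the doubling of variables. Fix a smooth embedding $M\subset\R^N$,
unrelated to $g$, and regard tangent vectors as elements of $\R^N$. By compactness, $a$ is Lipschitz
for the Euclidean distance on bounded ranges of $u$. Moreover, the $g(t)$-volume of
$\{y\in M:|x-y|\le\epsilon\}$ is comparable to $\epsilon^d$, uniformly in $x$, $t$ and
$0<\epsilon\le1$. Set $g(t):=g(0)$ for $t<0$ and $Z:=M\times(-1,T)$. We denote points of $Z$ by
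$z=(x,t)$ and $z'=(y,s)$, and write $dz:=dV_{g(t)}(x)\,dt$. Choose $\theta\in C_c^\infty(-1,1)$ with
$0\le\theta\le1$ and $\theta=1$ on $[-\frac12,\frac12]$, and define
\[
\rho_\epsilon(z,z'):=\frac1{\epsilon^{d+2}}\,\theta\Big(\frac{|x-y|}\epsilon\Big)\,
\theta\Big(\frac{t-s}{\epsilon^2}\Big),\qquad
\kappa_\epsilon(z,z'):=\frac1{\epsilon^{d+2}}\,\ind_{\{|x-y|\le\epsilon,\ |t-s|\le\epsilon^2\}}.
\]
Thus $\rho_\epsilon$ is a smooth function of $z-z'\in\R^{N+1}$. It satisfies
$\rho_\epsilon\le\kappa_\epsilon$ and $|\nabla_x\rho_\epsilon|\le c\,\kappa_\epsilon/\epsilon$, where
$\nabla_x$ is the gradient in $\R^N$. The volume bounds give constants $c_0,c_1>0$ with
\begin{equation}\label{eq:mass}
c_0\le\int_Z\rho_\epsilon(z,z')\,dz'\le\int_Z\kappa_\epsilon(z,z')\,dz'\le c_1
\qquad(z\in Z,\ 0<\epsilon\le1).
\end{equation}

\begin{lemma}\label{lem:shift}
For every $G\in L^1(Z\times\R)$,
\[
\lim_{\epsilon\searrow0}\int_Z\int_Z\kappa_\epsilon(z,z')\,
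\norm{G(z,\cdot)-G(z',\cdot)}_{L^1(\R)}\,dz\,dz'=0.
\]
\end{lemma}

\begin{proof}
The double integral is a seminorm in $G$, bounded by $2c_1\norm{G}_{L^1}$. It tends to zero for
continuous, compactly supported $G$, and these functions are dense.
\end{proof}

\section{Construction of measure-valued solutions}\label{sec:mv}

Given $u_0\in L^\infty(M)$, we define
\begin{equation}\label{eq:U}
U(t):=\norm{u_0}_{L^\infty(M)}\,e^{\int_0^tc_2(s)\,ds}
+\int_0^te^{\int_s^tc_2(\tau)\,d\tau}\,c_3(s)\,ds,
\end{equation}
where, as in \cite{LM},
\[
c_2(t):=-\inf_M\lambda(\cdot,t)-\inf_{M\times\R}\pa_u\dv^xf(\cdot,t,\cdot),\qquad
c_3(t):=\norm{\dv^xf(\cdot,t,0)}_{L^\infty(M)}.
\]
By \eqref{eq:hyp} these coefficients are bounded and measurable. Hence $U$ is nonnegative and
Lipschitz, and $U'=c_2U+c_3$ almost everywhere. Since $|b(x,t,0)|\le c_3(t)$ and
$\pa_ub\ge-c_2(t)$, we have $b(U)\ge-U'$ and $b(-U)\le U'$, that is,
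\begin{equation}\label{eq:barrier}
P(-U)\le0\le PU\qquad\text{almost everywhere}.
\end{equation}
Let $\Y$ be the set of Young measures with $\supp\nu_{x,t}\subset[-U(t),U(t)]$ almost everywhere.
The next lemma is the heart of the existence proof.

\begin{lemma}\label{lem:min}
For any convex $\eta_1,\dots,\eta_n\in C^1(\R)$ and test functions $\varphi_1,\dots,\varphi_n$,
\[
\sup_{\nu\in\Y}\ \sum_{i=1}^nE(\nu;\eta_i,\varphi_i)\ge0.
\]
\end{lemma}

\begin{proof}
Let $\epsilon>0$. Add the pair $\eta_0(u):=u^2/2$, $\varphi_0:=\epsilon$, and set
\[
\Psi(z,u):=\sum_{i=0}^n\varphi_i(z)\,\eta_i(u),\qquad z\in M\times\bar I.
\]
The function $\pa_u\Psi-\epsilon u$ is continuous and nondecreasing in $u$. So $\pa_u\Psi(z,\cdot)$
has a unique zero $w^*(z)$, and $|w^*(z)|\le|\pa_u\Psi(z,0)|/\epsilon$ is bounded. As the $\varphi_i$
are Lipschitz and $\pa_u\Psi(z',w^*(z'))=0$, we get
\[
\epsilon\,|w^*(z)-w^*(z')|\le\big|\pa_u\Psi(z,w^*(z'))\big|\le c_\epsilon\,|z-z'|.
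\]
Therefore
\[
w:=\max\big(-U,\min(w^*,U)\big)
\]
is Lipschitz, $\delta_w\in\Y$, and $w(z)$ minimizes $\Psi(z,\cdot)$ over $[-U(t),U(t)]$.

On the open set $\{w^*>U\}$ we have $w=U$ and $\pa_u\Psi(w)<0$. On the open set $\{w^*<-U\}$ we have
$w=-U$ and $\pa_u\Psi(w)>0$. Everywhere else $\pa_u\Psi(w)=0$. In view of \eqref{eq:barrier}, this
shows that $\pa_u\Psi(w)\,Pw\le0$ almost everywhere. Summing the identities of
Lemma~\ref{lem:chain}, we obtain
\[
\begin{aligned}
\sum_{i=0}^nE(\delta_w;\eta_i,\varphi_i)={}&-\int_I\int_M\pa_u\Psi(w)\,Pw\,dV\,dt
+\frac\epsilon2\int_Mw(T)^2\,dV_{g(T)}\\
&+\int_M\big(\Psi(x,0,u_0)-\Psi(x,0,w(0))\big)\,dV_{g(0)}\ \ge\ 0.
\end{aligned}
\]
The last integral is nonnegative because $|u_0|\le U(0)$ and $w$ is the minimizer.

Formula \eqref{eq:E} contains no derivatives of $w$, and $|w|\le U$. Hence the term with $i=0$ is at
most $c\,\epsilon$, with $c$ independent of $\epsilon$. The supremum in the statement is thus at
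least $-c\,\epsilon$ for every $\epsilon>0$.
\end{proof}

\begin{proposition}\label{prop:ex}
The set $\Y$ contains a measure-valued entropy solution of \eqref{eq:cl}.
\end{proposition}

\begin{proof}
Let $R>\max U$. The dual of $L^1(M\times I,C([-R,R]))$ is the space of essentially bounded,
weak-$^*$ measurable families of signed measures on $[-R,R]$; see \cite[Chapter 3]{MNRR}. The set
$\Y$ is the part of its unit ball defined by the conditions
\[
\nu\ge0,\qquad\langle\nu,1\rangle=1,\qquad\langle\nu,[\,|\cdot|-U\,]^+\rangle=0
\qquad\text{almost everywhere}.
\]
So $\Y$ is convex and, by the Banach--Alaoglu theorem, weak-$^*$ compact. For $\eta\in C^1$ the map
$E(\cdot\,;\eta,\varphi)$ is affine and continuous on $\Y$. By compactness, it suffices to show that
any finitely many inequalities $E(\nu;\eta_i,\varphi_i)\ge0$, with convex $\eta_i\in C^1$ and test
functions $\varphi_i$, have a common solution in $\Y$.

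If they do not, the compact convex set
\[
K:=\big\{\big(E(\nu;\eta_i,\varphi_i)\big)_{i=1}^n:\ \nu\in\Y\big\}\subset\R^n
\]
is disjoint from $[0,\infty)^n$. Then there is $\alpha\in\R^n$ with
$\max_{p\in K}\alpha\cdot p<\inf_{p\in[0,\infty)^n}\alpha\cdot p$. This forces $\alpha_i\ge0$ for all
$i$, and the infimum is zero. Since $E$ is linear in $\varphi$, we have contradicted
Lemma~\ref{lem:min} for the test functions $\alpha_i\varphi_i$.
\end{proof}

\section{Well-posedness}\label{sec:wp}

It remains to show that the measures just constructed are point masses and are uniquely determined.
Both facts follow from a comparison principle.

\begin{proposition}\label{prop:comp}
Let $\nu,\sigma$ be measure-valued entropy solutions with initial data $u_0\le\tilde u_0$. Then for
almost every $z\in M\times I$ we have $k\le l$ for $\nu_z\otimes\sigma_z$-almost all $(k,l)$.
\end{proposition}

\begin{proof}
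For $t<0$ put $a=0$, $b=0$, $\nu=\delta_{u_0}$ and $\sigma=\delta_{\tilde u_0}$. Let $[-R,R]$ contain
all the supports. We write $k$ and $l$ for the integration variables of $\nu$ and $\sigma$, and set
\[
h(z,z'):=\big\langle\nu_z\otimes\sigma_{z'},[k-l]^+\big\rangle.
\]
We know that $h(z,z)=0$ for $t<0$, and we have to prove the same almost everywhere for $t>0$.

Let $0\le\varphi\in C^1_c(Z)$. The initial term in \eqref{eq:E} equals
$\int_{\{t<0\}}\pa_t\varphi\,\eta(u_0)\,dz$. We use the entropy $[\,\cdot-l]^+$ for $\nu$ and the
entropy $[k-\cdot\,]^+$ for $\sigma$. In both cases we let the derivative vanish at the kink and start
the integral defining $q$ there. This gives
\begin{align}
\int_Z\Big\langle\nu_z,\ \ind_{k>l}\Big(\int_l^k\big(\pa_t\varphi+d\varphi(a(z,r))\big)\,dr
-\varphi\,b(z,l)\Big)\Big\rangle\,dz&\ge0,\label{eq:K1}\\
\int_Z\Big\langle\sigma_{z'},\ \ind_{k>l}\Big(\int_l^k\big(\pa_s\varphi+d\varphi(a(z',r))\big)\,dr
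+\varphi\,b(z',k)\Big)\Big\rangle\,dz'&\ge0,\label{eq:K2}
\end{align}
for every $l$ and every $k$, respectively. Fix $0\le\psi\in C^1_c(-1,T)$ and take
$\varphi=\psi(t)\,\rho_\epsilon(z,z')$ with $\epsilon$ small. Integrate \eqref{eq:K1} with respect to
$d\sigma_{z'}(l)\,dz'$ and \eqref{eq:K2} with respect to $d\nu_z(k)\,dz$, and add. As $\rho_\epsilon$
depends only on $z-z'$, its time derivatives cancel, and we find
\begin{equation}\label{eq:double}
0\le\int_Z\int_Z\Big(\psi'(t)\,\rho_\epsilon\,h(z,z')
+\psi(t)\,\big\langle\nu_z\otimes\sigma_{z'},\ind_{k>l}\,S\big\rangle\Big)\,dz\,dz',
\end{equation}
where
\[
S:=\int_l^k\nabla_x\rho_\epsilon\cdot\big(a(z,r)-a(z',r)\big)\,dr
+\rho_\epsilon\,\big(b(z',k)-b(z,l)\big).
\]

We now bound $S$ from above. In what follows, $c$ is independent of $\epsilon$ and $\psi$. Suppose
that $\kappa_\epsilon(z,z')\ne0$ and $|r|\le R$. If $|t|>\epsilon^2$, then $s$ and $t$ have the same
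sign, so that
\[
|a(z,r)-a(z',r)|\le c\,\epsilon,\qquad|b(z,r)-b(z',r)|\le\omega(\epsilon),
\]
where $\omega(\epsilon)\to0$ by uniform continuity. If $|t|\le\epsilon^2$, both differences are at
most $c$. Furthermore, $|b(z,k)-b(z,l)|\le c\,|k-l|$. Consequently
\[
\ind_{k>l}\,S\le c\,\kappa_\epsilon\,\big([k-l]^++\omega(\epsilon)
+\epsilon^{-1}\,\ind_{|t|\le\epsilon^2}\big).
\]
By \eqref{eq:mass}, the last two terms contribute $O(\omega(\epsilon)+\epsilon)$ to
\eqref{eq:double}. Thus, as $\epsilon\searrow0$,
\begin{equation}\label{eq:gron}
0\le\int_Z\int_Z\big(\psi'(t)\,\rho_\epsilon+c\,\psi(t)\,\kappa_\epsilon\big)\,h(z,z')\,dz\,dz'+o(1).
\end{equation}

Let $G(z,r):=\ind_{|r|\le R}\,\sigma_z((-\infty,r])$. From $[k-l]^+=\int_\R\ind_{l\le r<k}\,dr$ we get
$h(z,z')=\int_\R\nu_z((r,\infty))\,G(z',r)\,dr$, and hence
\[
|h(z,z')-h(z,z)|\le\norm{G(z',\cdot)-G(z,\cdot)}_{L^1(\R)}.
\]
By Lemma~\ref{lem:shift} we may therefore replace $h(z,z')$ by $h(z,z)$ in \eqref{eq:gron}. After
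this only $t>0$ contributes. If $\psi'\le0$ on $I$, then \eqref{eq:mass} and the limit
$\epsilon\searrow0$ yield
\[
0\le\int_{M\times I}\big(c_0\,\psi'(t)+c\,c_1\,\psi(t)\big)\,h(z,z)\,dz.
\]
Given $\tau\in I$, choose $\psi$ with $\psi(t)=([\tau-t]^+)^n$ for $t\ge0$, where
$n>1+c\,c_1T/c_0$. Then $c_0\psi'+c\,c_1\psi$ is negative on $(0,\tau)$ and zero on $[\tau,T)$. Since
$h\ge0$, it follows that $h(z,z)=0$ almost everywhere in $M\times(0,\tau)$.
\end{proof}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:hyp}. For every $u_0\in L^\infty(M)$, problem \eqref{eq:cl} has an entropy solution
$u\in L^\infty(M\times I)$, and $\delta_u$ is its only measure-valued entropy solution. With $U$ from
\eqref{eq:U},
\[
\norm{u(t)}_{L^\infty(M)}\le U(t)\qquad\text{for almost every }t\in I.
\]
Let $\tilde u$ be the entropy solution with initial datum $\tilde u_0\in L^\infty(M)$. If
$u_0\le\tilde u_0$, then $u\le\tilde u$ almost everywhere. For arbitrary data,
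\begin{equation}\label{eq:contr}
\int_M[u(t)-\tilde u(t)]^+\,dV_{g(t)}\le\int_M[u(s)-\tilde u(s)]^+\,dV_{g(s)}
\end{equation}
for $s=0$ and almost all $t\in I$, and for almost all $0<s\le t<T$. The same inequality holds with
$|\cdot|$ in place of $[\,\cdot\,]^+$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:ex} provides a measure-valued entropy solution $\nu\in\Y$. Let $\sigma$ be any
measure-valued entropy solution with the same datum, possibly $\nu$ itself. We apply
Proposition~\ref{prop:comp} to $(\nu,\sigma)$ and to $(\sigma,\nu)$. It follows that for almost every
$z$ the product $\nu_z\otimes\sigma_z$ is concentrated on the diagonal. Hence
$\nu_z=\sigma_z=\delta_{u(z)}$ with $u:=\langle\nu,\id\rangle$. This proves existence, uniqueness and
the bound. The comparison principle is Proposition~\ref{prop:comp} for point masses.

Take $\eta=\pm\id$, $q=\pm f$ and $\varphi=\varphi(t)$ in \eqref{eq:E}. We see that every entropy
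solution conserves mass, that is, $\int_Mu(t)\,dV_{g(t)}=\int_Mu_0\,dV_{g(0)}$ for almost all $t$. Let
$v$ be the entropy solution with datum $\max(u_0,\tilde u_0)$. Then $v\ge\max(u,\tilde u)$, so for
almost all $t$
\[
\int_M[u(t)-\tilde u(t)]^+\,dV_{g(t)}\le\int_M\big(v(t)-\tilde u(t)\big)\,dV_{g(t)}
=\int_M[u_0-\tilde u_0]^+\,dV_{g(0)}.
\]
This is \eqref{eq:contr} for $s=0$. Almost every $s\in I$ is a Lebesgue point of both
$u,\tilde u:I\to L^1(M)$. For such $s$, multiply the test functions by $\min(1,[t-s]^+/\epsilon)$ and
let $\epsilon\searrow0$. This shows that $u$ and $\tilde u$ are entropy solutions on $(s,T)$ with data
$u(s)$ and $\tilde u(s)$, to which the case just proved applies. Finally, exchange $u$ and $\tilde u$
and add the two inequalities to obtain the statement for $|\cdot|$.
\end{proof}

\begin{remark}
Since all measure-valued entropy solutions are point masses, \eqref{eq:contr} contains the averaged
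contraction property \cite[Proposition 4.2]{LM}. For the same reason, a bounded sequence of functions
that generates a measure-valued entropy solution converges to $u$ in $L^p(M\times I)$ for all
$1\le p<\infty$. This applies in particular to the viscous approximations of \cite{LM}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BL} M.~Ben-Artzi and P.~G. LeFloch, \emph{Well-posedness theory for geometry-compatible
hyperbolic conservation laws on manifolds}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{24}
(2007), 989--1008.

\bibitem{BJ} F.~Ben Belgacem and P.-E. Jabin, \emph{Compactness for nonlinear transport equations},
arXiv:1108.4020.

\bibitem{Bre09} Y.~Brenier, \emph{$L^2$ formulation of multidimensional scalar conservation laws},
Arch. Ration. Mech. Anal. \textbf{193} (2009), 1--19.

\bibitem{Bre17} Y.~Brenier, \emph{Solution by convex minimization of the Cauchy problem for hyperbolic
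systems of conservation laws with convex entropy}, arXiv:1710.03754.

\bibitem{CZ} P.~Chen and T.~Zhang, \emph{Stochastic scalar conservation laws on moving hypersurfaces},
arXiv:2607.26564.

\bibitem{CT} M.~G. Crandall and L.~Tartar, \emph{Some relations between nonexpansive and order
preserving mappings}, Proc. Amer. Math. Soc. \textbf{78} (1980), 385--390.

\bibitem{Dal} A.-L. Dalibard, \emph{Kinetic formulation for heterogeneous scalar conservation laws},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{23} (2006), 475--498.

\bibitem{DiP} R.~J. DiPerna, \emph{Measure-valued solutions to conservation laws}, Arch. Rational
Mech. Anal. \textbf{88} (1985), 223--270.

\bibitem{DKM} G.~Dziuk, D.~Kr\"oner and T.~M\"uller, \emph{Scalar conservation laws on moving
hypersurfaces}, Interfaces Free Bound. \textbf{15} (2013), 203--236.

\bibitem{EL} T.~Eiter and R.~Lasarzik, \emph{Existence of energy-variational solutions to a class of
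hyperbolic conservation laws}, Calc. Var. Partial Differential Equations \textbf{63} (2024).

\bibitem{EGH} R.~Eymard, T.~Gallou\"et and R.~Herbin, \emph{Existence and uniqueness of the entropy
solution to a nonlinear hyperbolic equation}, Chinese Ann. Math. Ser. B \textbf{16} (1995), 1--14.

\bibitem{Fan} K.~Fan, \emph{Existence theorems and extreme solutions for inequalities concerning
convex functions or linear transformations}, Math. Z. \textbf{68} (1957), 205--216.

\bibitem{GK} L.~Galimberti and K.~H. Karlsen, \emph{Well-posedness theory for stochastically forced
conservation laws on Riemannian manifolds}, arXiv:1904.03623.

\bibitem{Kru} S.~N. Kruzhkov, \emph{First order quasilinear equations in several independent
variables}, Math. USSR-Sb. \textbf{10} (1970), 217--243.

\bibitem{LO} P.~G. LeFloch and B.~Okutmustur, \emph{Hyperbolic conservation laws on manifolds with
limited regularity}, arXiv:0808.2895.

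\bibitem{LM} D.~Lengeler and T.~M\"uller, \emph{Scalar conservation laws on constant and
time-dependent Riemannian manifolds}, J. Differential Equations \textbf{254} (2013), 1705--1727.
Statement numbers refer to arXiv:1205.3651.

\bibitem{MNRR} J.~M\'alek, J.~Ne\v{c}as, M.~Rokyta and M.~R\r{u}\v{z}i\v{c}ka, \emph{Weak and
measure-valued solutions to evolutionary PDEs}, Chapman \& Hall, London, 1996.

\bibitem{MWHL} S.~Marx, T.~Weisser, D.~Henrion and J.~B. Lasserre, \emph{A moment approach for entropy
solutions to nonlinear hyperbolic PDEs}, Math. Control Relat. Fields \textbf{10} (2020), 113--140.

\bibitem{Pan97} E.~Yu. Panov, \emph{On the Cauchy problem for a first-order quasilinear equation on a
manifold}, Differ. Equ. \textbf{33} (1997), 257--266.

\bibitem{Pan11} E.~Yu. Panov, \emph{On the Dirichlet problem for first order quasilinear equations on
a manifold}, Trans. Amer. Math. Soc. \textbf{363} (2011), 2393--2446.

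\end{thebibliography}

\end{document}
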